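\documentclass[11pt]{amsart}
\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ball}{\mathbb B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fR}{\mathfrak R}
\newcommand{\sfb}{\mathsf b}
\newcommand{\sfp}{\mathsf p}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\1}{\mathbf 1}
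\renewcommand{\d}{\mathrm d}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\tr}{tr}

\title[Variational and viscosity solutions for spin glasses]{Variational and viscosity solutions for the free energy of non-convex vector spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit free energy of a vector spin glass with non-convex interactions is a critical value of an explicit functional, but no ordering of infima and suprema of this functional gives the correct value in general. We identify the rule that selects it: the infimum and the supremum must be taken over continuous maps from one variable to the other. The free energy is therefore the variational solution, in the sense of Chaperon and Viterbo, of the associated Hamilton--Jacobi equation. This holds for every covariance function, and for reference measures that include short-range Gibbs measures at any temperature. We then show that the viscosity solution of the equation is also a limit free energy, namely that of the same model with its interactions spread over many scales.
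\end{abstract}

\maketitle

\section{Introduction}

\subsection{Informal summary of the main results}

Let $D\ge1$ be an integer, and let $\ball$ be the closed unit ball of $\R^D$. We view a configuration $\sigma\in\ball^N$ as a $D$-by-$N$ matrix, and consider a centered Gaussian field $H_N$ with covariance
\begin{equation}\label{e.cov}
\E\left[H_N(\sigma)H_N(\tau)\right]=N\xi\left(\frac{\sigma\tau^\intercal}{N}\right).
\end{equation}
Here $\xi:\R^{D\times D}\to\R$ is an absolutely convergent power series with $\xi(0)=0$. We call such a $\xi$ a covariance function, and we make no convexity assumption on it.

Chen and Mourrat \cite{CM} showed that the limit free energy of this model, if it exists, is a critical value of a functional $\cJ_{t,q}(q',p)$ of two paths. There can be several critical values, and they asked what characterizes the correct one. By \cite[Section~6]{M21}, it cannot be obtained in general by optimizing over $q'$ and $p$ in any order. Mourrat \cite{M21,M23} conjectured that it is given by the viscosity solution of a Hamilton--Jacobi equation.

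The limit free energy was recently computed in \cite{BCHIM}. The formula there is a minimum, over all laws of a single spin, of the solutions of a family of auxiliary Hamilton--Jacobi problems. It is not written in terms of $\cJ_{t,q}$, nor of the initial condition that appears in the conjecture. Two questions thus remain. Which critical value of $\cJ_{t,q}$ is selected? And what does the viscosity solution describe?

We answer both. For the first, the limit free energy is
\[
\inf_{\mathsf q'(\cdot)\text{ continuous}}\ \max_{p}\ \cJ_{t,q}(\mathsf q'(p),p)
\ =\
\sup_{\sfp(\cdot)\text{ continuous}}\ \min_{q'}\ \cJ_{t,q}(q',\sfp(q')).
\]
Without the continuity requirement, the two sides would reduce to the sup-inf and the inf-sup of $\cJ_{t,q}$. With it, they describe a mountain pass. In the terminology of symplectic geometry, the free energy is the \emph{variational solution} of the conjectured equation, with the conjectured initial condition.

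For the second question, we split the variance of the Hamiltonian evenly among the levels of a hierarchy of blocks. When the levels are many and well separated, the free energy converges to the viscosity solution. Mourrat's conjecture is therefore true for the hierarchical version of every vector spin glass.

\subsection{Precise statement of the main results}

We use the notation of \cite{CM}. We write $S^D$ for the symmetric matrices, $S^D_+$ for the positive semi-definite ones, $a\cdot b=\tr(ab^\intercal)$, and $|a|=(a\cdot a)^{1/2}$. The set of right-continuous increasing paths $q:[0,1)\to S^D_+$ is denoted by $\cQ$, and $\cQ_r:=\cQ\cap L^r$. We set $\la p,q\ra:=\int_0^1p\cdot q$, and $q(1):=\lim_{u\nearrow1}q(u)$ for $q\in\cQ_\infty$.

Let $\fR$ be the Poisson--Dirichlet cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$. For $q\in\cQ_\infty$, let $W_N^q(\alpha)$ be a centered Gaussian $D$-by-$N$ matrix with independent columns, each with covariance $q(\alpha\wedge\alpha')$; see \cite[Sections~4 and~5]{CM}. Given a probability measure $P_N$ on $\ball^N$ and $t\ge0$, we set
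\begin{align}
H_N^{t,q}(\sigma,\alpha)&:=\sqrt{2t}\,H_N(\sigma)-tN\xi\left(\frac{\sigma\sigma^\intercal}{N}\right)+\sqrt2\,W_N^q(\alpha)\cdot\sigma-q(1)\cdot\sigma\sigma^\intercal,\label{e.ham}\\
\bar F_N(t,q)&:=-\frac1N\,\E\log\iint\exp\left(H_N^{t,q}(\sigma,\alpha)\right)\d P_N(\sigma)\,\d\fR(\alpha).\label{e.FN}
\end{align}
This function is $1$-Lipschitz in $q$ for the $L^1$ norm, and we extend it to $q\in\cQ_1$. We allow for the following reference measures. The index $N$ may range over any infinite set of integers.

\begin{definition}\label{d.np}
A sequence $(P_N)$ is \emph{nearly product} if, for every $\delta\in(0,1)$, there are an integer $k$ and a probability measure $\rho$ on $\ball^k$ with the following property. For every large $N$, one can find $n$ disjoint ordered $k$-tuples of sites, with $nk\ge(1-\delta)N$, such that the law under $P_N$ of the spins at these sites has a density with respect to $\rho^{\otimes n}$ with values in $[e^{-\delta N},e^{\delta N}]$.
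\end{definition}

The measures $P_N=P_1^{\otimes N}$ considered in \cite{CM} are nearly product. So are the Gibbs measures on boxes of $\mathbb Z^d$ for a bounded, translation-invariant, finite-range interaction, at every temperature. To see this, cut the box into large cubes and drop the interactions between cubes.

Let $\psi:=\lim_{N\to\infty}\bar F_N(0,\cdot)$; the existence of this limit is part of Theorem~\ref{t.minimax}. The functional and the equation mentioned above are
\begin{equation}\label{e.J}
\cJ_{t,q}(q',p):=\psi(q')+\la p,q-q'\ra+t\int_0^1\xi(p)
\end{equation}
and
\begin{equation}\label{e.hj}
\partial_tf-\int_0^1\xi(\partial_qf)=0\quad\text{on }\R_+\times\cQ_2,\qquad f(0,\cdot)=\psi.
\end{equation}
When $P_N=P_1^{\otimes N}$, the function $\psi$ is differentiable, and $(q',p)$ is called a critical point of $\cJ_{t,q}$ if
\begin{equation}\label{e.crit}
q'=q+t\nabla\xi(p)\qquad\text{and}\qquad p=\partial_q\psi(q').
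\end{equation}
We fix any constant $M\ge\sup_{|a|\le1}|\nabla\xi(a)|$, and we equip the sets
\[
\cP:=\{p\in\cQ:\ |p|_{L^\infty}\le1\},\qquad \cB:=\{b\in\cQ:\ |b|_{L^\infty}\le M\}
\]
with the $L^2$ topology. They are convex, and they are compact by \cite[Lemma~3.4]{CM}. Every critical point belongs to $(q+t\cB)\times\cP$.

\begin{theorem}[Minimax representation]\label{t.minimax}
Let $(P_N)$ be nearly product. The limit $\psi$ exists on $\cQ_1$, and for every $t\ge0$ and $q\in\cQ_1$,
\begin{align}
\lim_{N\to\infty}\bar F_N(t,q)
&=\inf_{\sfb\in C(\cP;\cB)}\ \max_{p\in\cP}\ \cJ_{t,q}\big(q+t\sfb(p),\,p\big)\label{e.main1}\\
&=\sup_{\sfp\in C(\cB;\cP)}\ \min_{b\in\cB}\ \cJ_{t,q}\big(q+tb,\,\sfp(b)\big)\label{e.main2}\\
&=\inf_{\chi}\ \max_{p\in\cP}\ \min_{b\in\cB}\Big\{\chi(b)+t\int_0^1\big(\xi(p)-p\cdot b\big)\Big\}.\label{e.main3}
\end{align}
The last infimum is over all continuous convex functions $\chi:\cB\to\R$ such that $\chi(b)\ge\psi(q+tb)$ for every $b\in\cB$.
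\end{theorem}

We explain the term ``variational solution''. The functional $\cJ_{t,q}$ is the generating function of the characteristics of \eqref{e.hj}. In finite dimension, Chaperon, Sikorav and Viterbo select one of its critical values by a minimax over a homology class \cite{Chaperon,Viterbo}. Graphs over the variable $p$ represent this class, and graphs over $q'$ represent the dual class. We therefore take the common value of \eqref{e.main1} and \eqref{e.main2} as the definition of the variational solution in the present setting.

The reference measure enters these formulas only through $\psi$, and does so monotonically. This gives a comparison principle between models with different spins, which is not apparent from the formula of \cite{BCHIM}.

\begin{corollary}[Comparison of reference measures]\label{c.compare}
Let $(P_N)$ and $(P_N')$ be nearly product, with initial conditions $\psi$ and $\psi'$. If $\psi\le\psi'+c$ on $q+t\cB$ for some $c\in\R$, then $\lim\bar F_N(t,q)\le\lim\bar F_N'(t,q)+c$. In particular, $\psi$ and $\xi$ determine the limit free energy.
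\end{corollary}

Our next result locates a critical point at the mountain pass. We say that $q\in\cQ_\infty$ has \emph{dense jumps} if $q(u)-q(u-)$ is positive definite for a dense set of $u\in(0,1)$. These paths are dense in $\cQ_1$: to a bounded path one can add a small multiple of $\sum_i2^{-i}\,\id\,\1_{[u_i,1)}$, where $(u_i)$ is a dense sequence.

\begin{theorem}[The selected critical point]\label{t.crit}
Let $P_N=P_1^{\otimes N}$ with $P_1$ finitely supported, let $t\ge0$, and let $q$ have dense jumps. The supremum in \eqref{e.main2} is achieved by a map $\sfp$ with the following property. The minimum over $b$ is achieved at some $b^\star$ such that $(q+tb^\star,\sfp(b^\star))$ is a critical point of $\cJ_{t,q}$.
\end{theorem}

We now define the hierarchical model. Let $m=(m_1,\dots,m_K)$ be positive integers, and set $N_j:=m_1\cdots m_j$ and $N:=N_K$. For each $j\in\{1,\dots,K\}$, let $\mathcal I_j$ be the partition of $\{1,\dots,N\}$ into intervals of length $N_j$. For each $I\in\mathcal I_j$, let $H^{j,I}$ be an independent copy of $H_{N_j}$, and let $\sigma_I$ be the restriction of $\sigma$ to $I$. We replace the first two terms on the right side of \eqref{e.ham} by
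\begin{equation}\label{e.hier}
\sum_{j=1}^K\sum_{I\in\mathcal I_j}\left(\sqrt{\frac{2t}K}\,H^{j,I}(\sigma_I)-\frac tK\,N_j\,\xi\left(\frac{\sigma_I\sigma_I^\intercal}{N_j}\right)\right),
\end{equation}
take $P_N=P_1^{\otimes N}$, and denote the resulting free energy by $\bar F^{\,\mathrm{hier}}_m(t,q)$. The case $K=1$ is the original model.

\begin{theorem}[Convergence to the viscosity solution]\label{t.visc}
Let $P_1$ be any probability measure on $\ball$, and let $f$ be the viscosity solution of \eqref{e.hj}. For every $t\ge0$ and $q\in\cQ_2$,
\[
\lim_{K\to\infty}\ \lim_{m_1\to\infty}\cdots\lim_{m_K\to\infty}\bar F^{\,\mathrm{hier}}_m(t,q)=f(t,q).
\]
\end{theorem}

The notion of viscosity solution is recalled in Subsection~\ref{ss.visc}.

We point out what these results do not give. Our proofs take the main theorem of \cite{BCHIM} as an input, and do not reprove it. The limits in Theorem~\ref{t.visc} are iterated, and we obtain no rate. Finally, we do not settle the conjecture of \cite{M21,M23} for the model with one level. By Theorem~\ref{t.minimax}, it holds for a given pair $(\xi,P_1)$ exactly when the variational and viscosity solutions of \eqref{e.hj} agree, and these two notions differ for general non-convex equations.

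\subsection{Related works}

The equation \eqref{e.hj} was proposed for non-convex models in \cite{M21,M23}, where its solution was shown to bound the free energy from one side. Its well-posedness, and the Hopf formula for convex initial conditions, are from \cite{CX}. The limit free energy was then identified for multi-species models with centered Ising spins \cite{CIM}, with spherical spins \cite{CMsph}, and with external fields \cite{BM}. For general vector spins, convergence was proved in \cite{Ho}, and the limit was identified in \cite{BCHIM}.

The formula \eqref{e.main3} is close in spirit to the Hopf-like formulas of \cite{Issa,CIMconvex} for convex $\xi$, which also minimize over majorants of $\psi$. For several types of scalar spins, a related infimum over martingales is obtained without convexity in \cite{BM,BCHIM}.

Several of our tools are classical. The use of continuous decision rules in minimax problems goes back to Ky Fan; see \cite[Chapter~8]{Aubin}. Bernard \cite{Bernard} related variational solutions with semi-concave data to minima of smooth solutions, for short times and in finite dimension. Wei \cite{Wei} and Roos \cite{Roos} proved in finite dimension that iterating the variational operator over short time steps produces the viscosity solution, as conjectured by Chaperon. Theorem~\ref{t.visc} realizes this iteration by a spin glass, and one half of its proof follows the method of Barles and Souganidis \cite{BS}. Lemma~\ref{l.unique} is a variant of the semi-concavity arguments in \cite[Propositions~3.7 and~8.6]{CM}.

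\subsection{Outline of the paper}

Section~\ref{s.game} collects general properties of the three expressions in Theorem~\ref{t.minimax}. In Section~\ref{s.constr}, we recall the result of \cite{BCHIM} and prove two uniqueness statements. At time zero, each path $q'$ selects a single empirical measure $\nu$. At time $t$, each empirical measure $\nu$ selects a single overlap path $p$. The composition $q'\mapsto\nu\mapsto p$ is then continuous, and we show in Section~\ref{s.proofs} that it is optimal in \eqref{e.main2}. Theorems~\ref{t.minimax} and~\ref{t.crit} are proved there. In Section~\ref{s.hier}, we observe that the lower levels of the hierarchical model form a nearly product reference measure for the next level. This allows us to iterate Theorem~\ref{t.minimax} and prove Theorem~\ref{t.visc}.

\section{Minimax over continuous maps}\label{s.game}

Throughout this section, we fix $t\ge0$. For a continuous function $\chi:\cB\to\R$, we write
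\[
J_\chi(b,p):=\chi(b)+t\int_0^1\xi(p)-t\la p,b\ra,
\]
and we define
\begin{gather*}
V_t^-(\chi):=\sup_{\sfp\in C(\cB;\cP)}\min_{b\in\cB}J_\chi(b,\sfp(b)),\qquad
V_t^+(\chi):=\inf_{\sfb\in C(\cP;\cB)}\max_{p\in\cP}J_\chi(\sfb(p),p),\\
V_t^{\mathrm c}(\chi):=\inf\Big\{\max_{p\in\cP}\min_{b\in\cB}J_{\chi'}(b,p)\ :\ \chi'\text{ is continuous and convex, and }\chi'\ge\chi\Big\}.
\end{gather*}
For $\chi=\psi(q+t\,\cdot)$, these are the right sides of \eqref{e.main2}, \eqref{e.main1} and \eqref{e.main3} respectively.

\begin{lemma}\label{l.game}
The functionals $V_t^-$, $V_t^+$ and $V_t^{\mathrm c}$ are increasing and commute with the addition of constants. In particular, they are $1$-Lipschitz for the supremum norm. Moreover,
\[
V_t^-\le V_t^+\le V_t^{\mathrm c}.
\]
\end{lemma}

\begin{proof}
Only the two inequalities require an argument. Let $\sfb$ and $\sfp$ be continuous. By Schauder's theorem, $\sfp\circ\sfb$ has a fixed point $p\in\cP$. The pair $(\sfb(p),p)$ then lies on both graphs. Hence the minimum of $J_\chi$ over the graph of $\sfp$ is at most its maximum over the graph of $\sfb$, and $V_t^-\le V_t^+$.

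Now let $\chi'\ge\chi$ be continuous and convex, and let $v>\max_p\min_bJ_{\chi'}(b,p)$. The open sets $U_b:=\{p\in\cP:J_{\chi'}(b,p)<v\}$, for $b\in\cB$, cover $\cP$. We extract a finite subcover $U_{b_1},\dots,U_{b_r}$, take a continuous partition of unity $(\lambda_i)$ subordinate to it, and set $\sfb(p):=\sum_i\lambda_i(p)b_i$. Since $J_{\chi'}$ is convex in $b$, for every $p\in\cP$,
\[
J_\chi(\sfb(p),p)\le J_{\chi'}(\sfb(p),p)\le\sum_{i=1}^r\lambda_i(p)J_{\chi'}(b_i,p)<v.
\]
This shows that $V_t^+\le V_t^{\mathrm c}$.
\end{proof}

We will use one structural property of $\xi$. By \cite[Subsection~1.5]{CM}, we have $\xi(a)=\sum_{r\ge1}\mathsf C^{(r)}\cdot a^{\otimes r}$ with $\mathsf C^{(r)}$ positive semi-definite. It follows that $\nabla\xi$ is an increasing map from $S^D_+$ to itself. Hence
\begin{equation}\label{e.beta}
\beta(p,p'):=\int_0^1\nabla\xi\big(\theta p+(1-\theta)p'\big)\,\d\theta
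\end{equation}
defines a continuous map $\beta:\cP\times\cP\to\cB$, and
\begin{equation}\label{e.secant}
\int_0^1\xi(p)-\la p,\beta(p,p')\ra=\int_0^1\xi(p')-\la p',\beta(p,p')\ra.
\end{equation}

\section{The free energy with a prescribed empirical measure}\label{s.constr}

\subsection{Basic estimates}

We first record standard consequences of Gaussian interpolation. Take two Hamiltonians of the form \eqref{e.ham} indexed by the same finite measure space, with $N_i$ sites, paths $q_i$ and configurations $\sigma_i$, for $i\in\{0,1\}$. Integration by parts shows that the difference of the unnormalized free energies is $\int_0^1\E\la C_1-C_0\ra_s\,\d s$. Here $\la\cdot\ra_s$ is the interpolating Gibbs measure, primes denote a second replica, and
\[
C_i:=tN_i\,\xi\left(\frac{\sigma_i\sigma_i'^\intercal}{N_i}\right)+q_i(\alpha\wedge\alpha')\cdot\sigma_i\sigma_i'^\intercal.
\]
Under $\E\la\cdot\ra_s$, the variable $\alpha\wedge\alpha'$ is uniform on $[0,1]$, by \cite[Proposition~4.8]{CM}. For every non-zero finite reference measure, we thus have
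\begin{equation}\label{e.lip}
|\bar F_N(t,q)-\bar F_N(t,q')|\le|q-q'|_{L^1}.
\end{equation}
Since $\tr(\sigma\sigma'^\intercal)\le N$, we also have, for $\lambda\ge0$ and $u\in[0,1)$,
\begin{equation}\label{e.trace}
\bar F_N\big(0,\lambda\,\id\,\1_{[u,1)}\big)\le\bar F_N(0,0)+\lambda(1-u).
\end{equation}
Next, suppose that $|N-N'|\le\delta N$, and that two probability measures on $\ball^N$ and $\ball^{N'}$ can be coupled so that $|\sigma\sigma'^\intercal-\tau\tau'^\intercal|\le\delta N$ for all coupled pairs $(\sigma,\tau)$ and $(\sigma',\tau')$. The map $(x,A)\mapsto x\xi(A/x)$ is Lipschitz on $\{|A|\le x\}$, so the two free energies satisfy
\begin{equation}\label{e.couple}
|N\bar F_N(t,q)-N'\bar F_{N'}(t,q)|\le C\delta N\,(t+|q|_{L^1}),
\end{equation}
where $C$ depends only on $\xi$.

Finally, $N\bar F_N(0,q)$ is additive under tensor products of reference measures. Indeed, the columns of $W_N^q$ are independent, so the recursion that computes the cascade average factorizes, as in \cite[Proposition~3.2]{CM}.

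\subsection{The constrained Hopf formula}

We will apply the results of this section to blocks of spins, so we give new names to the data. Let $D'\ge1$, let $\Xi$ be a covariance function on $\R^{D'\times D'}$, and let $\mu$ be a probability measure whose support $S$ is a finite subset of the unit ball of $\R^{D'}$. We write $\cQ'_\infty$ for the bounded increasing paths in $S^{D'}_+$, and $\bar G_n(t,Q)$ for the free energy \eqref{e.FN} built from $\Xi$ and $\mu^{\otimes n}$.

Let $\Delta$ be the simplex of probability measures on $S$. For $\nu\in\Delta$, choose $\nu_n\to\nu$ in $\Delta$ such that $n\nu_n$ has integer entries. Let $\bar G_n^\nu$ be defined as $\bar G_n$, with the integral against $\mu^{\otimes n}$ restricted to the configurations whose empirical measure is $\nu_n$.

\begin{theorem}[\cite{BCHIM}]\label{t.input}
For every $\nu\in\Delta$, $t\ge0$ and $Q\in\cQ'_\infty$, the limit $g_\nu(t,Q):=\lim_{n\to\infty}\bar G_n^\nu(t,Q)$ exists. Writing $\psi_\nu:=g_\nu(0,\cdot)$, we have
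\begin{equation}\label{e.input1}
g_\nu(t,Q)=\sup_{P\in\cQ'_\infty}\inf_{Q'\in\cQ'_\infty}\Big\{\psi_\nu(Q')+\la P,Q-Q'\ra+t\int_0^1\Xi(P)\Big\},
\end{equation}
and
\begin{equation}\label{e.input2}
\lim_{n\to\infty}\bar G_n(t,Q)=\min_{\nu\in\Delta}g_\nu(t,Q).
\end{equation}
\end{theorem}

In \cite{BCHIM}, the restricted measure is normalized. Our $g_\nu$ is the sum of the constrained limit there and of the relative entropy of $\nu$ with respect to $\mu$, which is a continuous function of $\nu\in\Delta$.

The uniform measures on the configurations with empirical measures $\nu_n$ and $\nu'_n$ can be coupled so that at most $n|\nu_n-\nu'_n|_{\ell^1}$ spins differ. To do so, apply a common random permutation to two fixed configurations. By \eqref{e.couple} and \eqref{e.lip}, the limit $g_\nu$ does not depend on the choice of $(\nu_n)$, and
\begin{equation}\label{e.cont}
(\nu,Q)\mapsto g_\nu(t,Q)\ \text{ is continuous, with the $L^1$ topology on $\cQ'_\infty$.}
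\end{equation}

We define
\[
\psi_\nu^*(P):=\sup_{Q\in\cQ'_\infty}\{\la P,Q\ra-\psi_\nu(Q)\},\qquad
\cP':=\{P\in\cQ'_\infty:\ \tr P\le1\}.
\]
The set $\cP'$ is convex and compact in $L^2$. The function $\psi_\nu^*(P)$ is convex in $P$, and is jointly lower semi-continuous in $(\nu,P)$ by \eqref{e.cont}. Suppose that $\psi_\nu^*(P)<+\infty$. Letting $\lambda\to\infty$ in \eqref{e.trace} gives $\int_u^1\tr P\le1-u$ for every $u$, and since $P$ is increasing, we get $P\in\cP'$. We can therefore rewrite \eqref{e.input1} as
\begin{equation}\label{e.hopf}
g_\nu(t,Q)=\max_{P\in\cP'}\Big\{\la P,Q\ra-\psi_\nu^*(P)+t\int_0^1\Xi(P)\Big\}.
\end{equation}

\subsection{Uniqueness of the optimizers}

Let $Q\in\cQ'_\infty$, $u\in(0,1)$ and $c>0$ be such that $Q(u)-Q(u-)\ge c^2\,\id$. For $y\in S^{D'}$, we set
\begin{equation}\label{e.Qy}
Q_y:=Q+(y^2-c^2\,\id)\1_{[u,1)}\in\cQ'_\infty.
\end{equation}

\begin{lemma}[Uniqueness of the overlap path]\label{l.unique}
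Let $t\ge0$, and let $Q\in\cQ'_\infty$ have dense jumps. For every $\nu\in\Delta$, the maximum in \eqref{e.hopf} is achieved at exactly one path $P_\nu$, and the map $\nu\mapsto P_\nu$ is continuous. For $u$ and $c$ as above, the function $y\mapsto g_\nu(t,Q_y)$ is differentiable at $y=c\,\id$, with gradient $2c\int_u^1P_\nu$.
\end{lemma}

\begin{proof}
Fix such $u$ and $c$. We can realize $W_n^{Q_y}$ as $W_n^{Q_0}+yW$, where $W$ is an independent field associated with the path $\id\,\1_{[u,1)}$. The Hamiltonian then depends on $y$ only through
\[
\sqrt2\,(yW(\alpha))\cdot\sigma-y^2\cdot\sigma\sigma^\intercal.
\]
Since $\sigma\sigma^\intercal\le n\,\id$, this expression becomes convex in $y$ after we add $n|y|^2$. By H\"older's inequality, $|y|^2-\bar G_n^\nu(t,Q_y)$ is convex in $y$. So is its limit
\[
h(y):=|y|^2-g_\nu(t,Q_y).
\]

Let $P$ be any maximizer in \eqref{e.hopf}, and let $A:=\int_u^1P$. Using $P$ as a competitor in the formula for $g_\nu(t,Q_y)$, we get
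\[
h(y)\le|y|^2-g_\nu(t,Q)-A\cdot(y^2-c^2\,\id),
\]
with equality at $y=c\,\id$. A convex function that is touched from above by a smooth function is differentiable at the contact point, with the same gradient. Hence $y\mapsto g_\nu(t,Q_y)$ has gradient $2cA$ at $c\,\id$. In particular, $A$ does not depend on the choice of the maximizer. This holds for a dense set of $u$, so the maximizer is unique.

Let $\nu_j\to\nu$, and let $P$ be a limit point of $(P_{\nu_j})$ in $\cP'$. The expression in braces in \eqref{e.hopf} is upper semi-continuous in $(\nu,P)$, and $g_{\nu_j}(t,Q)\to g_\nu(t,Q)$. Thus $P$ is a maximizer for $\nu$, that is, $P=P_\nu$. Since $\cP'$ is compact, this proves the continuity.
\end{proof}

\begin{lemma}[Uniqueness of the empirical measure at time zero]\label{l.nu}
For every $Q\in\cQ'_\infty$, the function $\nu\mapsto\psi_\nu(Q)$ is convex and has exactly one minimizer $\nu[Q]$. The map $Q\mapsto\nu[Q]$ is continuous for the $L^1$ topology.
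\end{lemma}

\begin{proof}
Concatenating two configurations averages their empirical measures. The convexity thus follows from the additivity of the free energy at $t=0$.

For $h\in\R^S$, let
\[
\Gamma(h):=\E\log\iint\exp\left(\sqrt2\,W_1^Q(\alpha)\cdot\tau-Q(1)\cdot\tau\tau^\intercal+h(\tau)\right)\d\mu(\tau)\,\d\fR(\alpha).
\]
This function is differentiable. We apply \eqref{e.input2} at $t=0$ to the probability measure proportional to $e^h\mu$. On the configurations with empirical measure $\nu_n$, the tilt is the constant $\exp(n\int h\,\d\nu_n)$. Using additivity again, we obtain
\[
\Gamma(h)=\max_{\nu\in\Delta}\Big\{\int h\,\d\nu-\psi_\nu(Q)\Big\}.
\]
If $\nu$ minimizes $\psi_\nu(Q)$, then $\Gamma(h)\ge\Gamma(0)+\int h\,\d\nu$ for every $h$, and so $\nu=\nabla\Gamma(0)$. The continuity follows from this uniqueness, \eqref{e.cont}, and the compactness of $\Delta$.
\end{proof}

\section{Proof of the minimax representation}\label{s.proofs}

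\subsection{Products of blocks}

\begin{proposition}\label{p.block}
Let $\rho$ be a finitely supported probability measure on $\ball^k$. Theorem~\ref{t.minimax} holds for the sequence $P_{nk}=\rho^{\otimes n}$.
\end{proposition}

\begin{proof}
By \eqref{e.lip} and Lemma~\ref{l.game}, all the quantities involved are $1$-Lipschitz in $q$ for the $L^1$ norm. We may thus assume that $q\in\cQ_\infty$ has dense jumps.

\medskip
\noindent\emph{Step 1.} We regard each block as a single spin. Let $D':=Dk$, and let $\mu$ be the image of $\rho$ under multiplication by $k^{-1/2}$. For $A\in\R^{D'\times D'}$, let $\pi A\in\R^{D\times D}$ be the sum of the $k$ diagonal blocks of $A$. For $a\in S^D$, let $\iota a:=k\operatorname{diag}(a,\dots,a)$, so that $\iota a\cdot A=k\,a\cdot\pi A$. We set $\Xi:=k\,\xi\circ\pi$. Comparing covariances, we see that
\[
\bar G_n(t,\iota q)=k\,\bar F_{nk}(t,q).
\]
The map $\pi$ preserves positivity and the trace, so it sends $\cP'$ into $\cP$. The path $\iota q$ has dense jumps.

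For $\nu\in\Delta$, $b\in\cB$ and $P\in\cP'$, we write
\[
\chi_\nu(b):=\frac1k\psi_\nu\big(\iota(q+tb)\big),\qquad
L_\nu(P):=\la\pi P,q\ra-\frac1k\psi_\nu^*(P)+t\int_0^1\xi(\pi P),
\]
and $f_\nu:=k^{-1}g_\nu(t,\iota q)$. The formula \eqref{e.hopf}, at times $t$ and $0$, reads
\begin{equation}\label{e.two}
f_\nu=\max_{P\in\cP'}L_\nu(P),\qquad
\chi_\nu(b)=\max_{P\in\cP'}\Big\{\la\pi P,q+tb\ra-\frac1k\psi_\nu^*(P)\Big\}.
\end{equation}
In particular, $\chi_\nu$ is convex. By \eqref{e.input2}, the limit $\psi$ exists, and
\[
\chi:=\psi(q+t\,\cdot)=\min_{\nu\in\Delta}\chi_\nu,\qquad
f_\star:=\lim_{n\to\infty}\bar F_{nk}(t,q)=\min_{\nu\in\Delta}f_\nu.
\]
By Lemma~\ref{l.game}, it suffices to show that $V_t^-(\chi)\ge f_\star\ge V_t^{\mathrm c}(\chi)$.

\medskip
\noindent\emph{Step 2.} We show that $V_t^-(\chi)\ge f_\star$. Let $P_\nu$ be the maximizer of $L_\nu$. Using it as a competitor in the second formula of \eqref{e.two}, we get
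\begin{equation}\label{e.lower}
J_{\chi_\nu}(b,\pi P_\nu)\ge L_\nu(P_\nu)=f_\nu\qquad\text{for every $\nu\in\Delta$ and $b\in\cB$.}
\end{equation}
We define
\begin{equation}\label{e.strategy}
\nu(b):=\nu[\iota(q+tb)],\qquad\sfp(b):=\pi P_{\nu(b)}.
\end{equation}
By Lemmas~\ref{l.unique} and~\ref{l.nu}, the map $\sfp:\cB\to\cP$ is continuous. Since $\chi(b)=\chi_{\nu(b)}(b)$, the inequality \eqref{e.lower} gives
\[
J_\chi(b,\sfp(b))\ge f_{\nu(b)}\ge f_\star\qquad\text{for every }b\in\cB.
\]

\medskip
\noindent\emph{Step 3.} We show that for every $\nu\in\Delta$ and $p\in\cP$, there is $P\in\cP'$ such that
\begin{equation}\label{e.upper}
J_{\chi_\nu}\big(\beta(p,\pi P),p\big)=L_\nu(P),
\end{equation}
where $\beta$ is defined in \eqref{e.beta}. For $P\in\cP'$, let $\mathcal A(P)\subset\cP'$ be the set of maximizers in the second formula of \eqref{e.two} at $b=\beta(p,\pi P)$. This set is non-empty and convex. The graph of $\mathcal A$ is closed, because $\beta$ and $\chi_\nu$ are continuous and $\psi_\nu^*$ is lower semi-continuous. By the Kakutani--Fan--Glicksberg theorem \cite[Corollary~17.55]{AB}, there is $P$ with $P\in\mathcal A(P)$. For this $P$ and $b=\beta(p,\pi P)$,
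\[
J_{\chi_\nu}(b,p)=\la\pi P,q+tb\ra-\frac1k\psi_\nu^*(P)+t\int_0^1\xi(p)-t\la p,b\ra,
\]
which equals $L_\nu(P)$ by \eqref{e.secant}. This proves \eqref{e.upper}.

It follows that $\max_p\min_bJ_{\chi_\nu}(b,p)\le f_\nu$. Each $\chi_\nu$ is a continuous convex majorant of $\chi$, so $V_t^{\mathrm c}(\chi)\le\min_\nu f_\nu=f_\star$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{t.minimax} and Corollary~\ref{c.compare}]
Fix $\delta\in(0,1)$, and let $k$, $\rho$ and $n=n(N)$ be as in Definition~\ref{d.np}. We modify the model in three steps. We first discard the sites outside the $n$ tuples. We then replace the law of the remaining spins by $\rho^{\otimes n}$. Finally, we replace $\rho$ by its image under a map with finite range that moves each spin by at most $\delta$ within $\ball$.

The second step changes $N\bar F_N$ by at most $\delta N$, and the other two are controlled by \eqref{e.couple}. Let $\bar F^{\,\delta}_{nk}$ be the free energy of the resulting model. Since $|\bar F^{\,\delta}_{nk}(t,q)|\le C(t+|q|_{L^1})$, we obtain, for large $N$ and all $(t,q)$,
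\[
|\bar F_N(t,q)-\bar F^{\,\delta}_{nk}(t,q)|\le C\delta\,(1+t+|q|_{L^1}),
\]
where $C$ depends only on $\xi$. Proposition~\ref{p.block} applies to $\bar F^{\,\delta}_{nk}$. As $\delta$ is arbitrary, $\bar F_N(t,q)$ converges, and in particular $\psi$ exists. As $\delta\to0$, the initial condition of the modified model tends to $\psi$ uniformly on $q+t\cB$. By Lemma~\ref{l.game}, the three formulas pass to the limit. The corollary follows from the monotonicity in the same lemma.
\end{proof}

\subsection{The selected critical point}

\begin{proof}[Proof of Theorem~\ref{t.crit}]
We use the notation of the proof of Proposition~\ref{p.block} with $k=1$, so that $\pi$ and $\iota$ are the identity. By Step~2 of that proof, the map $\sfp$ in \eqref{e.strategy} is optimal in \eqref{e.main2}. Let $\nu$ be such that $f_\nu=f_\star$, and set
\[
p^\star:=P_\nu,\qquad b^\star:=\nabla\xi(p^\star),\qquad q^\star:=q+tb^\star.
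\]

\medskip
\noindent\emph{Step 1.} For $P\in\cP'$ and $s\in(0,1)$, we have $L_\nu((1-s)p^\star+sP)\le L_\nu(p^\star)$. Using the convexity of $\psi_\nu^*$, dividing by $s$ and letting $s\to0$, we find that
\[
\la P,q^\star\ra-\psi_\nu^*(P)\le\la p^\star,q^\star\ra-\psi_\nu^*(p^\star).
\]
Thus $p^\star$ is also the maximizer in \eqref{e.hopf} at the point $(0,q^\star)$. In particular, $J_{\chi_\nu}(b^\star,p^\star)=L_\nu(p^\star)=f_\star$.

\medskip
\noindent\emph{Step 2.} We show that $\nu':=\nu(b^\star)$ is equal to $\nu$. For $s\in(0,1)$, let $\nu_s:=(1-s)\nu+s\nu'$ and $p_s:=P_{\nu_s}$. By Lemma~\ref{l.unique}, $p_s\to p^\star$ as $s\to0$. By \eqref{e.upper}, there is $\widetilde p_s\in\cP'$ such that $b_s:=\beta(p_s,\widetilde p_s)$ satisfies $J_{\chi_\nu}(b_s,p_s)=L_\nu(\widetilde p_s)$. By \eqref{e.lower} and the convexity in Lemma~\ref{l.nu},
\[
f_\nu\le f_{\nu_s}\le J_{\chi_{\nu_s}}(b_s,p_s)\le L_\nu(\widetilde p_s)+s\big(\chi_{\nu'}(b_s)-\chi_\nu(b_s)\big).
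\]
Since $L_\nu\le f_\nu$, this has two consequences. First, $L_\nu(\widetilde p_s)\to f_\nu$. As $p^\star$ is the only maximizer of the upper semi-continuous function $L_\nu$, we get $\widetilde p_s\to p^\star$, and hence $b_s\to b^\star$. Second, $\chi_\nu(b_s)\le\chi_{\nu'}(b_s)$. In the limit we obtain $\chi_\nu(b^\star)\le\chi_{\nu'}(b^\star)$, so $\nu=\nu'$ by Lemma~\ref{l.nu}.

It follows that $\sfp(b^\star)=p^\star$ and $J_\chi(b^\star,p^\star)=f_\star$. So $b^\star$ achieves the minimum in \eqref{e.main2}.

\medskip
\noindent\emph{Step 3.} The first equation in \eqref{e.crit} holds by the definition of $q^\star$. For the second, note that $q^\star$ has dense jumps, and define $q^\star_y$ as in \eqref{e.Qy} at one of these jumps $u$. The function $y\mapsto\psi_\nu(q^\star_y)-\psi(q^\star_y)$ is non-negative, and it vanishes at $y=c\,\id$ by Step~2. By Step~1, Lemma~\ref{l.unique} at time zero, and \cite[Corollary~5.2]{CM}, its gradient at this point is $2c\int_u^1(p^\star-\partial_q\psi(q^\star))$. This integral therefore vanishes for a dense set of $u$, and $p^\star=\partial_q\psi(q^\star)$.
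\end{proof}

\section{Hierarchical models and the viscosity solution}\label{s.hier}

In this section, $\psi$ is the initial condition associated with $P_1^{\otimes N}$. For a function $\varphi:\cQ_1\to\R$ that is $1$-Lipschitz for the $L^1$ norm, we set
\[
R_t\varphi(q):=V_t^+\big(\varphi(q+t\,\cdot)\big).
\]
By Lemma~\ref{l.game}, $R_t\varphi$ is again $1$-Lipschitz. It is clear from the definition that $|R_t\varphi-\varphi|\le Ct$, where $C$ depends only on $\xi$ and $M$.

We say that $\varphi$ is \emph{regular} if $R_t\varphi(q)=V_t^{\mathrm c}(\varphi(q+t\,\cdot))$ for all $t\ge0$ and $q\in\cQ_1$. By Theorem~\ref{t.minimax}, the initial condition of a nearly product sequence is regular. If $1$-Lipschitz functions $\varphi_n$ converge pointwise to $\varphi$, then they converge uniformly on each compact set $q+t\cB$. In this case $R_t\varphi_n\to R_t\varphi$ pointwise, and $\varphi$ is regular if all the $\varphi_n$ are.

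\subsection{Adding one level}

Fix $K$ and $t$, and let $\eps:=t/K$. For $j\le K$, let $\Phi_j(q)$ be the free energy per site of a single interval of length $N_j$, keeping the terms of \eqref{e.hier} of level at most $j$. This function depends on $m_1,\dots,m_j$. We have $\Phi_0=\psi$, with $N_0:=1$, and $\Phi_K=\bar F^{\,\mathrm{hier}}_m(t,\cdot)$.

\begin{lemma}\label{l.level}
Let $j\in\{1,\dots,K\}$, and fix $m_1,\dots,m_{j-1}$. The function $\Phi_{j-1}$ is regular, and $\Phi_j$ converges pointwise to $R_\eps\Phi_{j-1}$ as $m_j\to\infty$.
\end{lemma}

\begin{proof}
Let $n:=N_{j-1}$. Let $U_1,U_2,\dots$ be independent copies of the sum of the terms of \eqref{e.hier} of level at most $j-1$ on an interval of length $n$. These are random elements of the separable space $C(\ball^n)$. We set
\[
Z_i:=\int e^{U_i}\,\d P_1^{\otimes n},\qquad\rho_i:=Z_i^{-1}e^{U_i}P_1^{\otimes n},\qquad z:=\frac1n\,\E\log Z_1.
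\]
Given $(U_i)$, let $\bar F^{\,U}_{nr}$ be the free energy \eqref{e.FN} for the reference measure $\rho_1\otimes\dots\otimes\rho_r$. Then
\begin{equation}\label{e.cond}
\Phi_j(q)=\E\big[\bar F^{\,U}_{nm_j}(\eps,q)\big]-z.
\end{equation}

We claim that these reference measures are almost surely nearly product as $r\to\infty$. Fix a rational $\delta\in(0,1)$. There are finitely many disjoint Borel sets $A_a\subset C(\ball^n)$ of diameter at most $\delta/2$, and positive integers $\ell_a$ and $\ell$, such that
\[
\frac{\ell_a}{\ell}<\mathbb P(U_1\in A_a)\quad\text{for every }a,\qquad\sum_a\frac{\ell_a}{\ell}>1-\delta.
\]
By the law of large numbers, for large $r$ we can form $\lceil r/\ell\rceil$ disjoint groups of intervals, each containing exactly $\ell_a$ intervals with $U_i\in A_a$ for every $a$. These groups cover at least $(1-\delta)r$ intervals. If $U_i\in A_a$, then $\rho_i$ has a density in $[e^{-\delta},e^{\delta}]$ with respect to the measure built in the same way from a fixed element of $A_a$. This proves the claim.

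By additivity and the law of large numbers, $\bar F^{\,U}_{nr}(0,q)$ converges almost surely to $\Phi_{j-1}(q)+z$. By \eqref{e.lip} and separability, this holds simultaneously for all $q\in\cQ_1$. Theorem~\ref{t.minimax} now shows that $\Phi_{j-1}$ is regular, and that $\bar F^{\,U}_{nr}(\eps,q)$ converges almost surely to $R_\eps\Phi_{j-1}(q)+z$. These free energies are bounded by $C(\eps+|q|_{L^1})$, so we can pass to the limit in \eqref{e.cond}.
\end{proof}

We apply the lemma to $m_j$, then to $m_{j-1}$, and so on. This shows that $R_\eps^j\psi$ is an iterated pointwise limit of the functions $\Phi_j$. Since $K$ and $\eps$ are arbitrary, we conclude that
\begin{equation}\label{e.regular}
R_\eps^j\psi\ \text{ is regular for every $\eps>0$ and $j\ge0$,}
\end{equation}
and that
\begin{equation}\label{e.iterate}
\lim_{m_1\to\infty}\cdots\lim_{m_K\to\infty}\bar F^{\,\mathrm{hier}}_m(t,q)=R_{t/K}^K\psi(q).
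\end{equation}

\subsection{Viscosity solutions}\label{ss.visc}

We recall the framework of \cite{CX}. Let $\cQ_2^*$ be the set of $\kappa\in L^2$ such that $\la\kappa,q\ra\ge0$ for all $q\in\cQ_2$. A function $\varphi$ is $\cQ_2^*$-increasing if $\varphi(q)\ge\varphi(q')$ whenever $q-q'\in\cQ_2^*$.

One fixes a regularization $\bar\xi:S^D_+\to\R$ of $\xi$. This is a Lipschitz increasing function that agrees with $\xi$ on $\{a\in S^D_+:|a|\le1\}$, and is such that $a\mapsto\bar\xi(a+a')-\bar\xi(a)$ is increasing for every $a'\in S^D_+$. For $\kappa\in L^2$, one sets
\[
\mathsf H(\kappa):=\inf\Big\{\int_0^1\bar\xi(r)\ :\ r\in\cQ_2,\ r-\kappa\in\cQ_2^*\Big\}.
\]
A continuous function $v:\R_+\times\cQ_2\to\R$ is a viscosity subsolution of \eqref{e.hj} if $\partial_t\phi\le\mathsf H(\partial_q\phi)$ at every point of $(0,\infty)\times\cQ_2$ where $v-\phi$ has a local maximum, for every smooth test function $\phi$. We only use that test functions are Fr\'echet differentiable with a continuous derivative. Supersolutions are defined symmetrically, and a solution is a function that is both.

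We need the following facts from \cite[Proposition~3.8 and Section~4]{CX}. Let $\varphi$ be $\cQ_2^*$-increasing and $1$-Lipschitz for the $L^1$ norm.
\begin{enumerate}
\item[(a)] There is a unique Lipschitz viscosity solution with initial condition $\varphi$. It lies above every Lipschitz subsolution $v$ such that $v(0,\cdot)\le\varphi$.
\item[(b)] If $\varphi$ is convex, then the value of this solution at $(t,q)$ is
\[
\sup_{p\in\cQ_\infty}\inf_{q'\in\cQ_\infty}\Big\{\varphi(q')+\la p,q-q'\ra+t\int_0^1\xi(p)\Big\}.
\]
\end{enumerate}
In (b), the infimum can be taken over $\cQ_2$, by density. The supremum can be restricted to $\cP$. Indeed, if the infimum is finite, then taking $q'=\lambda p\1_{[u,1)}$ with $\lambda\to\infty$ gives $\int_u^1|p|^2\le\int_u^1|p|$ for every $u$. Since $|p|$ is increasing, this forces $|p|\le1$.

Theorem~\ref{t.minimax} holds for every admissible $M$. From now on, we take $M$ to be also at least the Lipschitz constant of $\bar\xi$.

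\subsection{Convergence of the iteration}

\begin{proof}[Proof of Theorem~\ref{t.visc}]
The case $t=0$ is trivial, so we assume $t>0$. By \eqref{e.iterate}, we must show that $R_{t/K}^K\psi(q)\to f(t,q)$. For $\eps>0$, let $v_\eps(j\eps,\cdot):=R_\eps^j\psi$ for integers $j\ge0$, and extend $v_\eps$ to all times by linear interpolation.

\medskip
\noindent\emph{Step 1.} We show by induction that $f(j\eps,\cdot)\le R_\eps^j\psi$ on $\cQ_2$.

Let $\mathsf s(\kappa):=\max_{p\in\cP}\la p,\kappa\ra$. By \cite[Corollary~5.2]{CM}, $\partial_q\psi$ takes values in $\cP$. Hence the inequality
\begin{equation}\label{e.support}
\varphi(r)-\varphi(r')\le\mathsf s(r-r')\qquad(r,r'\in\cQ_2)
\end{equation}
holds for $\varphi=\psi$. By Lemma~\ref{l.game}, this inequality is preserved by $R_\eps$, so it holds for $\varphi:=R_\eps^j\psi$.

Suppose that $f(j\eps,\cdot)\le\varphi$. Fix $q\in\cQ_2$ and a continuous convex function $\chi\ge\varphi(q+\eps\,\cdot)$ on $\cB$. For $r\in\cQ_2$, define
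\[
\widehat\varphi(r):=\min_{b\in\cB}\{\chi(b)+\mathsf s(r-q-\eps b)\}.
\]
This function is convex, $\cQ_2^*$-increasing, and $1$-Lipschitz for the $L^1$ norm. It satisfies $\widehat\varphi(q+\eps b)\le\chi(b)$ for $b\in\cB$, and $\widehat\varphi\ge\varphi$ by \eqref{e.support}. We apply (a) and (b) with the initial condition $\widehat\varphi$ and the subsolution $f(j\eps+\cdot,\cdot)$, and we restrict the infimum in (b) to $q+\eps\cB$. This yields
\[
f((j+1)\eps,q)\le\max_{p\in\cP}\min_{b\in\cB}\Big\{\chi(b)+\eps\int_0^1\xi(p)-\eps\la p,b\ra\Big\}.
\]
By \eqref{e.regular}, the infimum of the right side over $\chi$ is $R_\eps\varphi(q)$. This completes the induction.

\medskip
\noindent\emph{Step 2.} We show that, for every $\kappa\in L^2$,
\begin{equation}\label{e.ham.compare}
\max_{p\in\cP}\min_{b\in\cB}\Big\{\la\kappa-p,b\ra+\int_0^1\xi(p)\Big\}\le\mathsf H(\kappa).
\end{equation}
Let $p\in\cP$, and let $r\in\cQ_2$ satisfy $r-\kappa\in\cQ_2^*$. Let $\eta$ be a smooth probability density on $S^D$ whose support is a compact set of positive definite matrices, and set $\bar\xi_\eta(a):=\int\bar\xi(a+a')\eta(a')\,\d a'$. By the properties of $\bar\xi$, the gradient of $\bar\xi_\eta$ is an increasing map from $S^D_+$ to itself, bounded by $M$. Hence
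\[
b:=\int_0^1\nabla\bar\xi_\eta\big(\theta r+(1-\theta)p\big)\,\d\theta
\]
belongs to $\cB$, and
\[
\la\kappa-p,b\ra\le\la r-p,b\ra=\int_0^1\bar\xi_\eta(r)-\int_0^1\bar\xi_\eta(p).
\]
We let the support of $\eta$ shrink to the origin and use that $\bar\xi(p)=\xi(p)$. This shows that the minimum over $b$ in \eqref{e.ham.compare} is at most $\int_0^1\bar\xi(r)$. Taking the infimum over $r$ gives \eqref{e.ham.compare}.

\medskip
\noindent\emph{Step 3.} The functions $v_\eps$ are Lipschitz on $\R_+\times\cQ_1$, uniformly in $\eps$. Bounded subsets of $\cQ_2$ are precompact in $L^1$, by \cite[Lemma~3.4]{CM}. So every sequence $\eps\to0$ has a subsequence along which $v_\eps$ converges, uniformly on bounded subsets of $\R_+\times\cQ_2$, to a Lipschitz function $v$ with $v(0,\cdot)=\psi$. We show that $v$ is a subsolution.

Suppose that $v-\phi$ has a local maximum at $(t_0,q_0)$, with $t_0>0$. We add $(t-t_0)^2+|q-q_0|_{L^2}^2$ to $\phi$, which does not change its derivatives at this point. Among the points of $\eps\N\times\cQ_2$ in a small fixed ball around $(t_0,q_0)$, choose $(t_\eps,q_\eps)$ at which $v_\eps-\phi$ is within $\eps^2$ of its supremum. Because of the quadratic term, $(t_\eps,q_\eps)\to(t_0,q_0)$ in $\R\times L^2$ along the subsequence.

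Write $\gamma:=\partial_t\phi(t_0,q_0)$ and $\kappa:=\partial_q\phi(t_0,q_0)$. By the choice of $(t_\eps,q_\eps)$ and the continuity of the derivative of $\phi$, we have, uniformly over $b\in\cB$,
\[
v_\eps(t_\eps-\eps,q_\eps+\eps b)\le v_\eps(t_\eps,q_\eps)-\eps\gamma+\eps\la\kappa,b\ra+o(\eps).
\]
We apply $V_\eps^+$ to both sides, viewed as functions of $b$. The left side gives $v_\eps(t_\eps,q_\eps)$. The right side is affine in $b$, so it is its own convex majorant. By Lemma~\ref{l.game},
\[
0\le-\eps\gamma+\eps\max_{p\in\cP}\min_{b\in\cB}\Big\{\la\kappa-p,b\ra+\int_0^1\xi(p)\Big\}+o(\eps).
\]
Together with \eqref{e.ham.compare}, this shows that $\gamma\le\mathsf H(\kappa)$, as required.

By (a), we have $v\le f$, while Step~1 gives $v\ge f$. Every subsequential limit of $v_\eps$ is thus equal to $f$. Taking $\eps=t/K$ completes the proof.
\end{proof}

\end{document}
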